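\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Zgeq}{\ZZ_{\geq 0}}

\begin{document}

\title[Energy bounds for finite extensions]{A short proof of energy bounds for finite extensions of vertex operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Carpi and Tomassini proved that a simple unitary vertex operator algebra $V$ is polynomially energy-bounded if it is exponentially energy-bounded and decomposes into finitely many simple modules over an energy-bounded unitary subalgebra $U$. We give a short proof of this theorem from the Borcherds identity and the Cauchy--Schwarz inequality. The proof shows that the exponential hypothesis is superfluous: it is enough that $V$ be finitely generated as a $U$-module. We also recover their theorem on compact orbifolds, and we obtain the corresponding statement for unitary $V$-modules.
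\end{abstract}

\maketitle

\section{Introduction}

An energy bound estimates a quantum field by a power of the Hamiltonian. For unitary vertex operator algebras, such bounds are the first step in the construction of conformal nets by Carpi, Kawahigashi, Longo and Weiner \cite{CKLW18}. They are expected to hold in every simple unitary vertex operator algebra \cite[Conjecture 8.18]{CKLW18}, but as far as we know this is still open. The weaker property of uniformly bounded order always holds \cite{RTT22}. Recently, energy bounds have been obtained for all strongly rational unitary vertex operator algebras \cite{OAI26}, and for all those which come from conformal nets \cite{HT26}.

Energy bounds obviously pass to unitary subalgebras. Passing them to extensions is harder, and this is the subject of the paper \cite{CT23} by Carpi and Tomassini. Let $U$ be an energy-bounded unitary subalgebra of a simple unitary vertex operator algebra $V$. Their main theorem \cite[Theorem 4.5]{CT23} states that $V$ is energy-bounded provided that
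\begin{itemize}
\item[(i)] $V$ is a finite direct sum of simple $U$-modules, and
\item[(ii)] $V$ is exponentially energy-bounded, i.e.\ for each $a\in V$ the operator $a_0q^{L_0}$ is bounded for some $q>0$.
\end{itemize}
They also prove that $V$ is energy-bounded if $U$ is a compact orbifold $V^G$ \cite[Theorem 4.1]{CT23}.

Their proof of the main theorem first enlarges $U$ to contain $V_1$, and then uses the Virasoro energy bounds to reduce the problem to the zero modes of finitely many primary vectors. If $K(n)$ denotes the largest norm of these zero modes up to energy $n$, they arrive at
\begin{equation}\label{eq:old}
K(n)^2\leq D(1+n)^sK(n+d).
\end{equation}
Because of the shift $d$, this inequality has to be iterated, and (ii) is needed to exclude doubly exponential growth. In applications (ii) is deduced from Zhu's theorem on the convergence of trace functions \cite{Zhu96}. The same scheme, with an exponential starting bound followed by an iteration, is used by Gui for modules \cite[Lemma 6.1]{Gui25} and in the proof of polynomial energy bounds in \cite[Section 3]{OAI26}.

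In this paper we show that, for a different choice of $K(n)$, inequality \eqref{eq:old} holds \emph{with no shift}. It then suffices to divide by $K(n)$. This proves the theorem of Carpi and Tomassini without hypothesis (ii) (Theorem \ref{theo:main}). The proof consists of two estimates, each read off from a special case of the Borcherds identity. It uses no primary vectors, no energy bounds for the Virasoro algebra or for $V_1$, no result on the propagation of energy bounds from generators, and no iteration. The first of the two estimates also gives the orbifold theorem (Theorem \ref{theo:orbifold}).

Two basic ideas are taken from \cite{CT23}: the positivity of the zero mode of a normally ordered square, and the plan of combining it with finiteness over $U$ to get a quadratic inequality. Our Lemma \ref{lem:square} amounts to \cite[Lemma 3.5]{CT23} combined with the commutator formula. The use of commutators to control energy-raising modes is well known, see e.g.\ \cite{CTW22,OAI26,RTT22}. What is new here is that these ingredients can be arranged so that the energy cutoff never increases.

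\section{Unitary vertex operator algebras}

We recall the few facts that are needed, in the notation of \cite{CKLW18,CT23}. General references on vertex algebras are \cite{Kac98,LL04}.

Throughout, $V$ is a simple unitary vertex operator algebra over $\CC$, with vacuum $\Omega$, scalar product $(\cdot|\cdot)$ and vertex operators $Y(a,z)=\sum_{k\in\ZZ}a_{(k)}z^{-k-1}$. It is the orthogonal direct sum of the finite-dimensional eigenspaces $V_n$, $n\in\Zgeq$, of $L_0$. We put $V_{\leq n}:=V_0\oplus\dots\oplus V_n$, and $V_n:=\{0\}$ for $n<0$. If $a\in V_d$ and $b\in V_e$, then $a_{(k)}b\in V_{d+e-k-1}$. For $a\in V_d$ we write $a_m:=a_{(m+d-1)}$, and we extend this notation linearly to all $a\in V$. Thus $a_mV_n\subset V_{n-m}$, and $a_m$ vanishes on $V_{\leq n}$ when $m>n$.

Unitarity provides an anti-linear involution $a\mapsto a^*$ of $V$ such that
\begin{equation}\label{eq:adjoint}
(b|a_mc)=(a^*_{-m}b|c),\qquad a,b,c\in V,\ m\in\ZZ,
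\end{equation}
where $a^*_m$ stands for $(a^*)_m$. It is given by $a^*=e^{L_1}(-1)^{L_0}\theta a$, with $\theta$ the PCT operator, so it preserves each $V_{\leq n}$. A \emph{unitary subalgebra} is a graded vertex subalgebra which is stable under this involution. It need not contain the conformal vector.

For $a,b\in V$ and $k,l,r\in\ZZ$, the Borcherds identity reads
\begin{multline}\label{eq:borcherds}
\sum_{j\geq0}\binom{l}{j}(a_{(k+j)}b)_{(l+r-j)}\\
=\sum_{j\geq0}(-1)^j\binom{k}{j}\Big(a_{(l+k-j)}b_{(r+j)}-(-1)^kb_{(k+r-j)}a_{(l+j)}\Big).
\end{multline}
Only finitely many terms act nontrivially on any given vector. If $a\in V_d$ and $b\in V_e$, the choice $l=m+d-1$, $r=e-m-k-1$ gives
\begin{multline}\label{eq:zero}
\sum_{j\geq0}\binom{m+d-1}{j}(a_{(k+j)}b)_0\\
=\sum_{j\geq0}(-1)^j\binom{k}{j}\Big(a_{m+k-j}b_{j-m-k}-(-1)^kb_{-m-j}a_{m+j}\Big)
\end{multline}
for all $k,m\in\ZZ$. By linearity, Equation \eqref{eq:zero} holds for $a\in V_d$ and arbitrary $b\in V$.

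The next lemma is standard \cite[Proposition 4.5.6]{LL04}. We include its proof for completeness.

\begin{lem}\label{lem:span}
Let $U$ be a vertex subalgebra of $V$ and let $a\in V$. The $U$-submodule generated by $a$ is $S:=\operatorname{span}\{u_{(k)}a: u\in U,\ k\in\ZZ\}$.
\end{lem}

\begin{proof}
We have $a=\Omega_{(-1)}a\in S$, so it remains to see that $S$ is a submodule. Let $u,v\in U$, and choose $l$ such that $u_{(l+j)}a=0$ for all $j\geq0$. Equation \eqref{eq:borcherds} for $u$ and $v$, applied to $a$, shows that
\[
\sum_{j\geq0}(-1)^j\binom{k}{j}u_{(l+k-j)}v_{(r+j)}a\in S,\qquad k,r\in\ZZ.
\]
Since $v_{(r)}a=0$ for large $r$, downward induction on $r$ gives $u_{(l+k)}v_{(r)}a\in S$ for all $k,r\in\ZZ$.
\end{proof}

\section{Energy bounds}\label{section_bounds}

For $R\in\operatorname{End}(V)$ and $n\in\Zgeq$ we set
\[
\|R\|_n:=\sup\{\|Rc\|: c\in V_{\leq n},\ \|c\|\leq1\}.
\]
This number is finite because $V_{\leq n}$ is finite-dimensional. Note that the cutoff is imposed only on $c$, and $Rc$ may have energy larger than $n$.

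\begin{defin}[\cite{CKLW18,CT23}]\label{def:bounds}
A vector $a\in V$ \emph{satisfies energy bounds} if there are $C,s,t\geq0$ such that
\[
\|a_m\|_n\leq C(1+|m|)^t(1+n)^s,\qquad m\in\ZZ,\ n\in\Zgeq.
\]
A unitary subalgebra $U\subset V$, possibly $V$ itself, is \emph{energy-bounded} if all its vectors satisfy energy bounds in this sense, that is, on the whole of $V$.
\end{defin}

The operator $a_m$ maps different eigenspaces of $L_0$ to orthogonal subspaces. Hence the above inequality is equivalent to the usual one, $\|a_mc\|\leq C(1+|m|)^t\|(L_0+1_V)^sc\|$ for all $c\in V$ and $m\in\ZZ$. The vectors satisfying energy bounds form a subspace of $V$.

For $a,b\in V$ and $m\in\ZZ$, the operator $a_{-m}b_m$ preserves $V_{\leq n}$, and $(c'|a_{-m}b_mc)=(a^*_mc'|b_mc)$. Taking $c,c'\in V_{\leq n}$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\|a_{-m}b_m\|_n\leq\|a^*_m\|_n\,\|b_m\|_n .
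\end{equation}

Our first estimate bounds every mode of a vector, whether it raises or lowers the energy, by the zero modes of finitely many fixed vectors.

\begin{lem}\label{lem:square}
Let $a\in V_d$. Then $a_{(j-1)}a^*\in V_{\leq 2d}$ for all $j\geq0$, and
\[
\|a_mc\|^2\leq\sum_{j=0}^{2d}\binom{m+d-1}{j}\big(c\,\big|\,(a_{(j-1)}a^*)_0\,c\big)
\]
for all $m\in\ZZ$ and all $c\in V$.
\end{lem}

\begin{proof}
Since $a^*\in V_{\leq d}$, the homogeneous components of $a_{(j-1)}a^*$ have weight at most $2d-j$. In particular this vector is zero for $j>2d$. Take $k=-1$ and $b=a^*$ in Equation \eqref{eq:zero}, and recall that $(-1)^j\binom{-1}{j}=1$. By Equation \eqref{eq:adjoint}, the sum in the statement is then equal to
\[
\sum_{j\geq0}\Big(\|a^*_{j+1-m}c\|^2+\|a_{m+j}c\|^2\Big),
\]
which is at least $\|a_mc\|^2$.
\end{proof}

The second estimate goes in the opposite direction.

\begin{lem}\label{lem:product}
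Let $U$ be an energy-bounded unitary subalgebra of $V$, let $u\in U$ be homogeneous and let $k\in\ZZ$. There are $C,r\geq0$ such that
\[
\|(u_{(k)}a)_0\|_n\leq C(1+n)^r\max_{|m|\leq n+r}\big(\|a_m\|_n+\|a^*_m\|_n\big)
\]
for all $a\in V$ and all $n\in\Zgeq$.
\end{lem}

\begin{proof}
Let $d$ be the weight of $u$. For $m=1-d$, Equation \eqref{eq:zero} becomes
\[
(u_{(k)}a)_0=\sum_{j\geq0}(-1)^j\binom{k}{j}\Big(u_{-p_j}a_{p_j}-(-1)^ka_{-q_j}u_{q_j}\Big),
\]
where $p_j:=j+d-1-k$ and $q_j:=j+1-d$ differ from $j$ by at most $h:=|k|+d+1$. The terms with $j>n+h$ vanish on $V_{\leq n}$. In the remaining terms $|p_j|,|q_j|\leq n+2h$. Using $\big|\binom{k}{j}\big|\leq\binom{|k|+j}{j}\leq(1+j)^{|k|}$ and inequality \eqref{eq:cs}, we obtain
\[
\|(u_{(k)}a)_0\|_n\leq(1+n+h)^{|k|+1}\max_{|p|,|q|\leq n+2h}\big(\|u^*_p\|_n\|a_p\|_n+\|a^*_q\|_n\|u_q\|_n\big).
\]
Both $u$ and $u^*$ belong to $U$. Hence, in this range of $p$ and $q$, the factors $\|u^*_p\|_n$ and $\|u_q\|_n$ are bounded by a fixed polynomial in $n$.
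\end{proof}

\section{Main results}

We begin with orbifolds, for which Lemma \ref{lem:square} is enough. The averaging argument is that of \cite[Theorem 4.1]{CT23}, but no reduction to primary vectors is needed.

\begin{theo}\label{theo:orbifold}
Let $G$ be a compact group of unitary automorphisms of a simple unitary vertex operator algebra $V$. If the fixed point subalgebra $V^G$ is an energy-bounded unitary subalgebra, then $V$ is energy-bounded.
\end{theo}

\begin{proof}
Let $(a^i)$ be an orthonormal basis of $V_d$ and put $x^j:=\sum_i a^i_{(j-1)}(a^i)^*$ for $0\leq j\leq 2d$. The map $(a,b)\mapsto a_{(j-1)}b^*$ is sesquilinear, so $x^j$ does not depend on the orthonormal basis. Every $g\in G$ acts unitarily on $V_d$ and, by Equation \eqref{eq:adjoint}, commutes with the involution. Hence $x^j\in V^G$. Summing the inequality of Lemma \ref{lem:square} over the basis, we find that for each $i$
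\[
\|a^i_m\|_n^2\leq\sum_{j=0}^{2d}\left|\binom{m+d-1}{j}\right|\,\|x^j_0\|_n .
\]
The right-hand side is polynomially bounded in $|m|$ and $n$. Thus every vector of $V_d$ satisfies energy bounds, and $d$ is arbitrary.
\end{proof}

We now prove the main theorem. A simple module is generated by any of its nonzero vectors, so the statement contains \cite[Theorem 4.5]{CT23}.

\begin{theo}\label{theo:main}
Let $U$ be an energy-bounded unitary subalgebra of a simple unitary vertex operator algebra $V$. If $V$ is finitely generated as a $U$-module, in particular if it is a finite direct sum of simple $U$-modules, then $V$ is energy-bounded.
\end{theo}

\begin{proof}
Let $N$ be any integer so large that $V_{\leq N}$ generates $V$ as a $U$-module. Fix a basis $\mathscr{B}$ of $V_{\leq 2N}$ and set
\[
K(n):=\max_{x\in\mathscr{B}}\|x_0\|_n<+\infty,\qquad n\in\Zgeq.
\]

Let $a\in V_d$ with $d\leq N$. The vectors $a_{(j-1)}a^*$ in Lemma \ref{lem:square} are linear combinations of elements of $\mathscr{B}$, and the binomial coefficients there are polynomials in $m$ of degree at most $2N$. Hence there is a constant $C_a$ such that
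\begin{equation}\label{eq:modes}
\|a_m\|_n\leq C_a(1+|m|)^NK(n)^{1/2},\qquad m\in\ZZ,\ n\in\Zgeq.
\end{equation}
By linearity, such a constant exists for every $a\in V_{\leq N}$.

By Lemma \ref{lem:span}, each $x\in\mathscr{B}$ is a finite sum of vectors $u_{(k)}a$ with $u\in U$ homogeneous, $k\in\ZZ$ and $a\in V_{\leq N}$. Fix these expressions. To each of the finitely many summands apply Lemma \ref{lem:product}, followed by \eqref{eq:modes} for $a$ and for $a^*\in V_{\leq N}$. This gives $D,s\geq0$, independent of $n$, such that
\begin{equation}\label{eq:new}
K(n)\leq D(1+n)^sK(n)^{1/2}.
\end{equation}
As $K(n)$ is finite, $K(n)^{1/2}\leq D(1+n)^s$. By \eqref{eq:modes}, every $a\in V_{\leq N}$ therefore satisfies energy bounds. Since $N$ can be taken arbitrarily large, $V$ is energy-bounded.
\end{proof}

\begin{rem}
In \cite{CT23} a mode $a_m$ is compared with $a_0$ through the commutator $[L_m,a_0]$. For $m<0$ this involves $a_0$ at energies above $n$, which is the source of the shift in \eqref{eq:old}. Lemma \ref{lem:square} instead compares $\|a_mc\|^2$ with expectation values of zero modes in the same vector $c$. The price is that these zero modes come from $V_{\leq 2N}$ rather than $V_{\leq N}$, and finite generation over $U$ is what brings us back to $V_{\leq N}$.
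\end{rem}

As a consequence we recover \cite[Theorem 4.6]{CT23}, on which the applications in that paper to affine and framed vertex operator algebras are based. Neither the $C_2$-cofiniteness of $V$ nor the convergence of trace functions is used.

\begin{theo}\label{theo:regular}
Let $U$ be an energy-bounded unitary subalgebra of a simple unitary vertex operator algebra $V$. If $U$ contains the conformal vector of $V$ and is regular, then $V$ is energy-bounded.
\end{theo}

\begin{proof}
Regularity means that every weak $U$-module is a direct sum of simple ordinary modules, and it implies that there are only finitely many of the latter up to isomorphism \cite{DLM97,DLM98}. Each of them has finite multiplicity in $V$, because the eigenspaces of $L_0$ are finite-dimensional. Hence Theorem \ref{theo:main} applies.
\end{proof}

We finish with the version for modules, cf.\ \cite[Lemma 6.1]{Gui25}. Let $M$ be a unitary $V$-module, i.e.\ a module with a scalar product for which the modes $a^M_m$ satisfy Equation \eqref{eq:adjoint}. We assume that $L^M_0$ is diagonalizable with nonnegative eigenvalues, and that the sum $M_{\leq n}$ of its eigenspaces with eigenvalue at most $n$ is finite-dimensional for every $n$. Energy bounds \emph{on $M$} are defined as in Definition \ref{def:bounds}, with $a^M_m$ and $M_{\leq n}$ in place of $a_m$ and $V_{\leq n}$.

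\begin{theo}\label{theo:modules}
Let $U$ be a unitary subalgebra of $V$ such that $V$ is a finitely generated $U$-module, and let $M$ be as above. If every vector of $U$ satisfies energy bounds on $M$, then so does every vector of $V$.
\end{theo}

\begin{proof}
Equations \eqref{eq:adjoint} and \eqref{eq:zero} hold on $M$, and $a^M_m$ vanishes on $M_{\leq n}$ for $m>n$. Hence inequality \eqref{eq:cs} and Lemmas \ref{lem:square} and \ref{lem:product} hold with all modes and norms taken on $M$. The proof of Theorem \ref{theo:main} now applies with $K(n):=\max_{x\in\mathscr{B}}\|x^M_0\|_n$, for the same basis $\mathscr{B}\subset V$ and the same expressions of its elements.
\end{proof}

\begin{thebibliography}{CKLW18}

\bibitem[CKLW18]{CKLW18}
S. Carpi, Y. Kawahigashi, R. Longo and M. Weiner, From vertex operator algebras to conformal nets and back. \emph{Mem. Amer. Math. Soc.} \textbf{254} (2018), no.~1213.

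\bibitem[CTW22]{CTW22}
S. Carpi, Y. Tanimoto and M. Weiner, Local energy bounds and strong locality in chiral CFT. \emph{Comm. Math. Phys.} \textbf{390} (2022), 169--192.

\bibitem[CT23]{CT23}
S. Carpi and L. Tomassini, Energy bounds for vertex operator algebra extensions. \emph{Lett. Math. Phys.} \textbf{113} (2023), article 59. arXiv:2303.14097.

\bibitem[DLM97]{DLM97}
C. Dong, H. Li and G. Mason, Regularity of rational vertex operator algebras. \emph{Adv. Math.} \textbf{132} (1997), 148--166.

\bibitem[DLM98]{DLM98}
C. Dong, H. Li and G. Mason, Twisted representations of vertex operator algebras. \emph{Math. Ann.} \textbf{310} (1998), 571--600.

\bibitem[Gui25]{Gui25}
B. Gui, Comparison of extensions of unitary vertex operator algebras and conformal nets. arXiv:2505.03235.

\bibitem[HT26]{HT26}
A. G. Henriques and J. E. Tener, Integrable VOAs. arXiv:2612.14770.

\bibitem[Kac98]{Kac98}
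V. G. Kac, \emph{Vertex algebras for beginners}. Second edition, University Lecture Series 10, American Mathematical Society, 1998.

\bibitem[LL04]{LL04}
J. Lepowsky and H. Li, \emph{Introduction to vertex operator algebras and their representations}. Progress in Mathematics 227, Birkh\"auser, 2004.

\bibitem[OAI26]{OAI26}
OpenAI, Strongly rational unitary vertex operator algebras and conformal nets. Preprint, 25 September 2026, \url{https://github.com/openai/math}.

\bibitem[RTT22]{RTT22}
C. Raymond, Y. Tanimoto and J. E. Tener, Unitary vertex algebras and Wightman conformal field theories. \emph{Comm. Math. Phys.} \textbf{395} (2022), 299--330.

\bibitem[Zhu96]{Zhu96}
Y. Zhu, Modular invariance of characters of vertex operator algebras. \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
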